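\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gP}{\mathfrak P}
\newcommand{\bq}{\mathbf q}
\DeclareMathOperator*{\E}{\mathbb E}
\DeclareMathOperator{\Kl}{Kl}
\numberwithin{equation}{section}

\title[A horizontal Sato--Tate law to square moduli]{A horizontal Sato--Tate law for exponential sums modulo squares of almost primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

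\begin{document}

\begin{abstract}
Let $F$ be a Laurent polynomial with integer coefficients whose critical points are nondegenerate. We determine the limiting distribution of the normalized complete exponential sum with phase $F$ modulo $n^2$, when $F$ is fixed and $n$ runs through the products of two primes. The same is done for every even power of $n$ and every fixed number $r\ge2$ of prime factors. This covers hyper-Kloosterman sums of all ranks. The proof rests on a bilinear estimate, with a power saving, for an algebraic number of any degree reduced modulo prime powers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F\in\Z[x_1^{\pm1},\dots,x_s^{\pm1}]$ and let $\cZ$ be the set of its critical points in $(\C^\times)^s$. Assume that the Hessian determinant of $F$ vanishes nowhere on $\cZ$, so that $\cZ$ is a finite set of algebraic points. For $M\ge1$, put
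$$S(F;M)=M^{-s/2}\sum_{\mathbf x\in((\Z/M\Z)^\times)^s}e\Big(\frac{F(\mathbf x)}{M}\Big).$$
For instance, if $d\ge 2$ and $b\ne0$, the phase $x_1+\dots+x_{d-1}+b/(x_1\cdots x_{d-1})$ gives the hyper-Kloosterman sum $\Kl_d(b;M)$. The horizontal Sato--Tate problem asks how $S(F;M)$ is distributed when $F$ is fixed and $M$ varies among integers with a prescribed type of factorization. We solve it for $M=n^k$, where $k$ is even and $n$ is a product of a fixed number $r\ge2$ of distinct primes.

\subsection{The distribution of complete exponential sums}

The vertical problem, in which the phase varies for each modulus, is well understood. Katz \cite{Ka88} solved it for hyper-Kloosterman sums to prime moduli, and Kelmer \cite{Ke} treated Kloosterman sums to prime power moduli. Much less is known horizontally. Katz's conjecture \cite{Ka80} on $\Kl_2(1;p)$ is open, and attention has turned to moduli with few prime factors. Fouvry and Michel \cite{FM} found infinitely many sign changes of $\Kl_2(1;n)$ with $n$ having at most $23$ prime factors, a number which later work has reduced (see for example \cite{Xi}). These results do not give a limit law.

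To square moduli, stationary phase \cite{DF} expresses $S(F;M)$ through the critical values of $F$ reduced modulo $M$. Kowalski and Untrau \cite{KU} showed that the vertical law of sums of this shape is governed by the additive relations among the algebraic numbers involved. The horizontal problem becomes one about roots of polynomial congruences. Hooley \cite{Ho64} proved that these roots are equidistributed when all moduli are allowed. Kowalski and Soundararajan \cite{KS} extended his argument widely, but equidistribution by this route needs the number of prime factors to tend to infinity. Duke, Friedlander and Iwaniec \cite{DFI} and T\'oth \cite{To} reached prime moduli for quadratic polynomials, using automorphic forms.

The work closest to ours is the recent preprint \cite{Pre}. In order to find large prime factors of polynomial values, it estimates an exponential sum over the roots of a polynomial of any degree modulo $pQ$, where $p$ is prime and $Q$ is a large cofactor. For our problem the prime $p$ must occur to a higher power, and the cofactor must be a power of one much smaller prime. To our knowledge, no horizontal limit law for general $F$, or for $\Kl_d$ with general $d$, has been obtained over moduli with a bounded number of prime factors.

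\subsection{Principal results}

We first describe the limit law. Let $\Lambda\subset\C$ be the additive group generated by $F(\cZ)$. Choose a finite Galois extension $L\subset\C$ of $\Q$, with group $G$, containing the coordinates of the points of $\cZ$ and the finitely many roots of unity $e(\lambda)$ with $\lambda\in\Lambda\cap\Q$. For $\sigma\in G$, let $\cZ^\sigma$ be the set of points of $\cZ$ fixed by $\sigma$, and let $\Lambda_\sigma$ be the group generated by $F(\cZ^\sigma)$. Its character group $\widehat\Lambda_\sigma$ is a compact torus.

Given $k$ and $\boldsymbol\sigma=(\sigma_1,\dots,\sigma_r)\in G^r$, let $H_{\boldsymbol\sigma}$ be the set of $(\chi_1,\dots,\chi_r)\in\prod_i\widehat\Lambda_{\sigma_i}$ such that
\begin{equation}\label{coset}
\chi_1(\lambda)\cdots\chi_r(\lambda)=(\sigma_1\cdots\sigma_r)^{-k}\big(e(-\lambda)\big)
\qquad\text{for all }\lambda\in\Q\cap\bigcap_i\Lambda_{\sigma_i}.
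\end{equation}
The right-hand side is a character of $\lambda$, so $H_{\boldsymbol\sigma}$ is a coset of a closed subgroup and has a Haar probability measure. Choose $\boldsymbol\sigma$ uniformly in $G^r$, then choose $(\chi_i)$ according to this measure, and put
\begin{equation}\label{law}
Y_{F,k,r}=\prod_{i=1}^r\ \sum_{z\in\cZ^{\sigma_i}}\chi_i\big(F(z)\big).
\end{equation}
Let $\cE_r(X)$ be the set of integers $n\le X$ which are products of $r$ distinct primes.

\begin{theo}\label{main}
Let $F$ be as above, let $k\ge2$ be even and let $r\ge2$. If $n$ is chosen uniformly in $\cE_r(X)$, then $S(F;n^k)$ converges in distribution to $Y_{F,k,r}$ as $X\to\infty$.
\end{theo}

For hyper-Kloosterman sums this reads as follows.

\begin{cor}\label{corKl}
Let $k$ and $r$ be as in Theorem \ref{main}, let $d\ge2$, and let $b$ be an integer such that $T^d-b$ is irreducible over $\Q$. The limit law of $\Kl_d(b;n^k)$ on $\cE_r(X)$ is that of a product of $r$ independent copies of a random variable $Y$ with $\E Y=0$ and $\E|Y|^2=1$.
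\begin{enumerate}
\item If $d$ is even, the sums are real, and each sign occurs for a positive proportion of $n\in\cE_r(X)$.
\item If $d$ is an odd prime and $z_1,\dots,z_{d-1}$ are independent and uniform on the unit circle, then
$$Y=\begin{cases}
0&\text{with probability }\frac1d,\\[2pt]
z_1&\text{with probability }\frac{d-2}{d-1},\\[2pt]
z_1+\dots+z_{d-1}+(z_1\cdots z_{d-1})^{-1}&\text{with probability }\frac1{d(d-1)}.
\end{cases}$$
\end{enumerate}
\end{cor}

\begin{rmk}
The factors in \eqref{law} need not be independent. For $\Kl_2(1;n^2)$ and $r=2$, condition \eqref{coset} forces $\chi_2=\overline\chi_1$, and the limit law is that of $4\cos^2\phi$ with $\phi$ uniform.
\end{rmk}

The analytic input is the following estimate. If $\theta$ is algebraic and $\gp$ is a prime ideal of $\Q(\theta)$ of degree one and large norm $p$, we write $\theta_\gp\in\Z_p$ for the image of $\theta$ in the completion at $\gp$.

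\begin{theo}\label{bilinear}
Let $d,k\ge2$. There is $\eta=\eta(d,k)>0$ with the following property. Let $\theta$ be algebraic of degree $d$, let $P$ be large in terms of $\theta$ and $k$, and suppose that
$$(\log P)^2\le Q\le P^\eta,\qquad 1\le m\le P^\eta.$$
Then, for every integer $x$ and all complex numbers $|\beta_q|\le1$,
$$\sum_{\gp}\bigg|\sum_{\substack{Q<q\le2Q\\ q\nmid m}}\beta_q\,
e\bigg(\frac{\theta_\gp\overline{(qm)^k}}{p^k}+\frac{x\overline{p^k}}{(qm)^k}\bigg)\bigg|
\ll_{\theta,k}\frac{P}{\log P}\,Q^{1-\eta},$$
where $\gp$ runs through the prime ideals of $\Q(\theta)$ of degree one and norm $p\in(P,2P]$, and $q$ runs through primes.
\end{theo}

It also gives a result on roots of congruences, for exponents of either parity.

\begin{cor}\label{corroots}
Let $f\in\Z[T]$ be irreducible of degree at least $2$ and let $k,r\ge2$. The fractions $\nu/n^k$, where $n\in\cE_r(X)$ and $\nu$ runs through the roots of $f$ modulo $n^k$, become equidistributed modulo $1$ as $X\to\infty$.
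\end{cor}

\begin{rmk}
We do not reach $r=1$, and we prove nothing about Katz's conjecture, which concerns $k=1$. The second prime is needed for the method, although it can be as small as $(\log n)^2$ (see Proposition \ref{box}).
\end{rmk}

\subsection{Structure of the paper}

To prove Theorem \ref{bilinear}, we write a bounded multiple of $p$ as the norm of $a-\gamma$, where $\gamma$ is an algebraic integer and $a\in\Z$. We fix $\gamma$ and let $a$ vary. Hermite interpolation expresses $\theta_\gp$ modulo $p^k$ as a polynomial in $a$ whose denominator does not depend on $a$. Reciprocity then splits the phase into three parts: a rational function of $a$ modulo $q^k$, a fraction with that fixed denominator, and a real term. We cannot control the last two as functions of $a$. Instead we raise the sum over $q$ to a high power and sort the tuples of primes into cells on which these two terms are constant, or nearly so. What remains is a short sum to a modulus with only small prime factors.

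The parametrization of roots by norms goes back to Hooley \cite{Ho78} and Heath-Brown \cite{HB01}. The short sum is treated by the $q$-analogue of van der Corput's method, due to Heath-Brown \cite{HB78} and Graham and Ringrose \cite{GR}. The idea of sorting cofactors modulo a fixed denominator before differencing came from the choice of parameters in \cite{Pre}, and we claim no priority for it.

Section \ref{prelim} collects the facts we need about sums to prime power moduli. Theorem \ref{bilinear} is proved in Section \ref{secbil}, and Theorem \ref{main} and the corollaries in Section \ref{secmain}.

\subsection{Notations}

We put $e(x)=e^{2\pi ix}$. The letters $p$ and $q$ denote primes. In a fraction $\overline u/v$, the bar denotes an inverse modulo $v$, and a $p$-adic integer in the numerator of a fraction with denominator $p^k$ is read modulo $p^k$. The symbol $\E$ denotes an expectation, or the average over a finite set. For pairwise coprime positive integers $u,v,w$, the Chinese remainder theorem gives
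\begin{equation}\label{recip}
\frac{\overline{vw}}{u}+\frac{\overline{uw}}{v}+\frac{\overline{uv}}{w}\equiv\frac1{uvw}\pmod 1.
\end{equation}

\section{Exponential sums to prime power moduli}\label{prelim}

\subsection{Stationary phase}

Let $\gP$ be an unramified prime of $L$ above $p$, with Frobenius element $\sigma$. If $\lambda\in L$ is $\gP$-integral and fixed by $\sigma$, its image $\lambda_\gP$ in $L_\gP$ lies in $\Z_p$. The next lemma is classical (see \cite{DF}).

\begin{lemma}\label{stat}
Let $k$ be even and let $p$ be large in terms of $F$ and $L$. For every integer $u$ prime to $p$,
$$S(uF;p^k)=\sum_{z\in\cZ^\sigma}e\Big(\frac{uF(z)_\gP}{p^k}\Big).$$
\end{lemma}

\begin{proof}
Put $j=k/2$. We have $F(\mathbf y+p^j\mathbf w)\equiv F(\mathbf y)+p^j\nabla F(\mathbf y)\cdot\mathbf w\pmod{p^k}$. Summing over $\mathbf w$ modulo $p^j$ shows that $S(uF;p^k)$ is the sum of $e(uF(\mathbf y)/p^k)$ over the critical points $\mathbf y$ of $F$ modulo $p^j$, where any lift of $\mathbf y$ may be used.

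Let $\mathcal A$ be the quotient of $\Z[x_1^{\pm1},\dots,x_s^{\pm1}]$ by the partial derivatives of $F$. By nondegeneracy, $\mathcal A\otimes\Q$ is a finite product of number fields $K_i$, each of which embeds in $L$. As $\mathcal A$ is finitely presented, $\mathcal A[1/N]\simeq\prod_i\cO_{K_i}[1/N]$ for some $N\ge1$. For large $p$, Hensel's lemma therefore gives a bijection between the critical points modulo $p^j$ and those with coordinates in $\Q_p$. Under $L\subset L_\gP$, the latter are the points of $\cZ^\sigma$.
\end{proof}

\subsection{Differences of rational phases}

For a function $\varphi:\Z\to\C$ of period $M$, put $\partial_h\varphi(a)=\varphi(a+h)\overline{\varphi(a)}$ and
$$A_\ell(\varphi)=\E_{h_1,\dots,h_\ell\bmod M}\Big|\E_{a\bmod M}\partial_{h_1}\cdots\partial_{h_\ell}\varphi(a)\Big|\qquad(\ell\ge0).$$
This quantity is unchanged when $\varphi$ is translated, and $A_\ell(\varphi)=\E_hA_{\ell-1}(\partial_h\varphi)$. If $\varphi$ and $\varphi'$ have coprime periods, then $A_\ell(\varphi\varphi')=A_\ell(\varphi)A_\ell(\varphi')$.

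We call $\psi$ a \emph{rational phase of degree $D$ modulo $q^k$} if
$$\psi(a)=\begin{cases}e\big(U(a)\overline{V(a)}/q^k\big)&\text{if }q\nmid V(a),\\0&\text{otherwise,}\end{cases}$$
where $U,V\in\Z[T]$, the polynomial $V$ is monic of degree $D$, $\deg U<D$, and $U$ is nonzero modulo $q$.

\begin{lemma}\label{gowers}
If $k\ge2$ and $\psi$ is a rational phase of degree $D$ modulo $q^k$, then $A_\ell(\psi)\ll_{\ell,D}q^{-1}$.
\end{lemma}

\begin{proof}
We may assume that $q>D$. Modulo $q$, the function $R=U/V$ is nonzero and vanishes at infinity. It therefore has a pole $z\in\overline\F_q$, of order at most $D$. For $\mathbf h=(h_1,\dots,h_\ell)$ put
$$R_{\mathbf h}(T)=\sum_{\omega\in\{0,1\}^\ell}(-1)^{\ell-|\omega|}R(T+\omega\cdot\mathbf h).$$
For all but a proportion $2^\ell D/q$ of the $\mathbf h$, we have $V(z+\omega\cdot\mathbf h)\ne0$ for every $\omega\neq0$. For these $\mathbf h$, the reduction of $R_{\mathbf h}$ has a pole at $z$ of order prime to $q$. Hence $R_{\mathbf h}'$ is nonzero modulo $q$ and has $O_{\ell,D}(1)$ zeros in $\F_q$.

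Write $a=a_0+q^{k-1}w$. The term $\partial_{h_1}\cdots\partial_{h_\ell}\psi(a)$ vanishes unless all the $V(a_0+\omega\cdot\mathbf h)$ are prime to $q$. In that case, since $2(k-1)\ge k$, it equals
$$e\big(R_{\mathbf h}(a_0)/q^k\big)\,e\big(wR'_{\mathbf h}(a_0)/q\big).$$
The sum over $w$ modulo $q$ is zero unless $R'_{\mathbf h}(a_0)\equiv0\pmod q$, which holds for a proportion $O_{\ell,D}(1/q)$ of the $a_0$.
\end{proof}

\subsection{Short sums}

We use the $q$-analogue of van der Corput's method in the following form.

\begin{lemma}\label{vdc}
Let $I$ be a set of $N$ consecutive integers. For $0\le i\le\ell$, let $\varphi_i:\Z\to\C$ be bounded by $1$ and have period $M_i\le N^{1/4}$. Assume that $M_0$ is prime to $M_1\cdots M_\ell$. Then
$$\Big|\E_{a\in I}\varphi_0(a)\cdots\varphi_\ell(a)\Big|^{2^\ell}\ll_\ell A_\ell(\varphi_0)+N^{-1/2}.$$
\end{lemma}

\begin{proof}
For $\ell=0$, cut $I$ into full periods. Now let $\ell\ge1$ and put $\Phi=\varphi_0\cdots\varphi_{\ell-1}$. Shifting $a$ by $uM_\ell$ with $0\le u<M_0$ changes the average by $O(N^{-1/2})$ and leaves $\varphi_\ell$ unchanged. Averaging over $u$ and applying the Cauchy--Schwarz inequality, we get
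$$\Big|\E_{a\in I}\Phi(a)\varphi_\ell(a)\Big|^2\ll\E_{u,u'}\Big|\E_{a\in I}\Phi(a+uM_\ell)\overline{\Phi(a+u'M_\ell)}\Big|+N^{-1}.$$
Raise this to the power $2^{\ell-1}$, use Jensen's inequality, and apply the induction hypothesis to each inner average. The factor of period $M_0$ is now a translate of $\partial_h\varphi_0$ with $h=(u-u')M_\ell$. As $h$ is uniformly distributed modulo $M_0$, the main term is $\E_hA_{\ell-1}(\partial_h\varphi_0)=A_\ell(\varphi_0)$.
\end{proof}

\section{Algebraic numbers modulo prime powers}\label{secbil}

In this section we keep the notation of Theorem \ref{bilinear} and put $K=\Q(\theta)$ and $B=P^{1/d}$. Implied constants may depend on $\theta$ and $k$. The exponent $\eta$ will be chosen at the end, and we assume from the start that $\eta\le1/(16dk)$. For large $P$ this gives
\begin{equation}\label{small}
(2Q)^k\le B^{1/8}.
\end{equation}

\subsection{Parametrization of the prime ideals}

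Fix an integral ideal in each ideal class of $K$, and a decomposition $\cO_K=\Z\oplus\Gamma$ of abelian groups. For each $\gp$ in the sum, one of the fixed ideals $\mathfrak c$ makes $\gp\mathfrak c$ principal. By the unit theorem we can choose a generator $\alpha$ whose conjugates are all $O(B)$. Write
$$\alpha=a-\gamma\quad(a\in\Z,\ \gamma\in\Gamma),\qquad N_{K/\Q}(\alpha)=cp.$$
We say that $\gp$ is \emph{attached to} $(c,\gamma)$. The nonzero integer $c$ is bounded, so only $O(B^{d-1})$ pairs $(c,\gamma)$ occur. The integer $a$ lies in a fixed interval $I$ with $B\le|I|\ll B$.

For large $P$ we have $p\nmid c$. Then $\gp$ is the only prime above $p$ dividing $\alpha$, so $\gp$ is determined by $(c,\gamma,a)$. Moreover $cp$ is not a perfect power, so $\alpha$ lies in no proper subfield of $K$. Thus $\gamma$ generates $K$. Its minimal polynomial $N_\gamma\in\Z[T]$ is monic of degree $d$, and
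\begin{equation}\label{norm}
N_\gamma(a)=cp.
\end{equation}

\begin{lemma}\label{hermite}
For each $\gamma$ which occurs, there are a positive integer $\Delta_0$ and a nonconstant $W\in\Z[T]$ of degree less than $kd$ with the following properties. The integer $\Delta_0$ and the coefficients of $W$ are $O(B^{k^2d^2})$, and every $\gp$ attached to $(c,\gamma)$ satisfies
$$\Delta_0\theta_\gp\equiv W(a)\pmod{p^k}.$$
\end{lemma}

\begin{proof}
Consider the $\Q$-linear map
$$R\longmapsto\big(R^{(j)}(\gamma)/j!\big)_{0\le j<k}$$
from the rational polynomials of degree less than $kd$ to $K^k$. A polynomial in its kernel is divisible by $N_\gamma^k$, and so is zero. By comparing dimensions, the map is bijective. Its matrix, in the basis of monomials and a fixed integral basis of $K$, has integer entries which are $O(B^{kd})$.

Fix an integer $b\ge1$ with $b\theta\in\cO_K$, and let $\Delta_0$ be $b$ times the absolute value of the determinant. By Cramer's rule, the preimage $W$ of $(\Delta_0\theta,0,\dots,0)$ has integer coefficients of the stated size. It is nonconstant because $\theta\notin\Q$. The polynomial $W(T)-\Delta_0\theta\in\cO_K[T]$ is divisible by the monic polynomial $(T-\gamma)^k$. Setting $T=a$ shows that $\alpha^k$, and hence $\gp^k$, divides $W(a)-\Delta_0\theta$.
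\end{proof}

Put $\Delta=\Delta_0m^k$ and let $w_0$ be the leading coefficient of $W$. There is an integer $C\ge1$, depending only on $d$ and $k$, such that for large $P$
\begin{equation}\label{heights}
\Delta\le B^C,\qquad|w_0|\le B^C,\qquad|W(a)|\le B^C\quad(a\in I).
\end{equation}

We make two reductions. First, $\Delta$ has $O(1)$ prime factors exceeding $P$. So in total only $O(B^{d-1})$ ideals $\gp$ have $p\mid\Delta$. They contribute $O(PQ/B)$ to the sum in Theorem \ref{bilinear}, which is acceptable, and we discard them.

Second, let $\cQ=\cQ(c,\gamma)$ be the set of primes in $(Q,2Q]$ not dividing $c\Delta w_0$. Only $O(\log P)=O(Q^{1/2})$ primes are omitted, and their contribution is acceptable too. We have $|\cQ|\asymp Q/\log Q$. It remains to bound $\sum_\gp|\Sigma(\gp)|$, where
$$\Sigma(\gp)=\E_{q\in\cQ}\beta_q\,e\bigg(\frac{\theta_\gp\overline{(qm)^k}}{p^k}+\frac{x\overline{p^k}}{(qm)^k}\bigg).$$

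\subsection{Reciprocity}

\begin{lemma}\label{split}
Fix $(c,\gamma)$. For each $q\in\cQ$ there is a rational phase $\psi_q$ of degree $kd$ modulo $q^k$ such that every remaining $\gp$ attached to $(c,\gamma)$ satisfies
$$\Sigma(\gp)=\E_{q\in\cQ}\beta_q\,\psi_q(a)\,e\bigg(\frac{j_\gp\overline{q^k}}{\Delta}+\frac{\tau_\gp}{q^k}\bigg),$$
where $j_\gp\in\Z$ and $\tau_\gp\in[-B^C,B^C]$ do not depend on $q$.
\end{lemma}

\begin{proof}
The integers $p^k$, $q^k$ and $\Delta$ are pairwise coprime. By Lemma \ref{hermite} and \eqref{recip}, we have modulo $1$
$$\frac{\theta_\gp\overline{(qm)^k}}{p^k}\equiv\frac{W(a)\overline{\Delta q^k}}{p^k}
\equiv-\frac{W(a)\overline{\Delta p^k}}{q^k}-\frac{W(a)\overline{p^kq^k}}{\Delta}+\frac{W(a)}{\Delta p^kq^k}.$$
By the Chinese remainder theorem,
$$\frac{x\overline{p^k}}{(qm)^k}\equiv\frac{x\overline{p^km^k}}{q^k}+\frac{x\overline{p^kq^k}}{m^k}
\equiv\frac{x\Delta_0\overline{\Delta p^k}}{q^k}+\frac{x\Delta_0\overline{p^kq^k}}{\Delta}.$$
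Put $U=x\Delta_0-W$ and add the two congruences. By \eqref{norm}, we may replace $\overline{p^k}$ modulo $q^k$ by $c^k\overline{N_\gamma(a)^k}$. This gives the formula, with
$$\psi_q(a)=e\bigg(\frac{c^k\overline\Delta\,U(a)\overline{N_\gamma(a)^k}}{q^k}\bigg),\qquad
j_\gp\equiv U(a)\overline{p^k}\pmod\Delta,\qquad\tau_\gp=\frac{W(a)}{\Delta p^k}.$$
We define $\psi_q$ on all of $\Z$ by the same expression, with value $0$ when $q\mid N_\gamma(a)$. Since $W$ is nonconstant, $U$ has leading coefficient $-w_0$, whatever the value of $x$. As $q\nmid cw_0$, the function $\psi_q$ is a rational phase.
\end{proof}

\subsection{A high moment}

Put
$$t=\bigg\lceil(14C+21)\frac{\log B}{\log Q}\bigg\rceil,\qquad C_1=14C+22,\qquad
\ell=32kC_1+1,\qquad\kappa=\frac1{32k2^\ell}.$$
The numbers $C_1$, $\ell$ and $\kappa$ depend only on $d$ and $k$. The integer $t$ may grow with $P$, and no implied constant below depends on it. Since $(\log P)^2\le Q\le B$, we have
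\begin{equation}\label{tsize}
Q^t\le B^{C_1},\qquad t/|\cQ|\ll Q^{-1/2}.
\end{equation}

For $\bq=(q_1,\dots,q_t)\in\cQ^t$, put $\psi_\bq=\prod_i\psi_{q_i}$ and $\beta_\bq=\prod_i\beta_{q_i}$. Given a second tuple $\bq'$, call an entry of $\bq'$ \emph{new} if it occurs neither in $\bq$ nor earlier in $\bq'$. Call the pair $(\bq,\bq')$ \emph{good} if $\bq'$ has more than $t/2$ new entries.

\begin{lemma}\label{pairs}
For each $\bq$, the proportion of $\bq'\in\cQ^t$ such that $(\bq,\bq')$ is not good is at most $B^{-2C-3}$. If $(\bq,\bq')$ is good, then
$$\E_{a\in I}\psi_\bq(a)\overline{\psi_{\bq'}(a)}\ll B^{-2\kappa}.$$
\end{lemma}

\begin{proof}
Choose the entries of $\bq'$ one at a time. Whatever the earlier choices, an entry fails to be new with probability at most $2t/|\cQ|$. By \eqref{tsize}, this is at most $Q^{-1/3}$ for large $P$. So at least $t/2$ entries fail with probability at most
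$$2^tQ^{-t/6}\le Q^{-t/7}\le B^{-2C-3}.$$

Now let the pair be good. The function $\psi_\bq\overline{\psi_{\bq'}}$ is a product, over the distinct primes $q$ in the two tuples, of functions bounded by $1$ and of period $q^k$. The product of the new entries exceeds $Q^{t/2}\ge B$. By \eqref{small}, we can therefore select new entries whose $k$th powers have a product $M_0\in(B^{1/8},B^{1/4}]$. Let $\varphi_0$ be the product of the corresponding factors.

Each of these factors is $\overline{\psi_q}^{\,v}$ for some $1\le v\le t<q$, and so is again a rational phase of degree $kd$. By Lemma \ref{gowers} and the multiplicativity of $A_\ell$, for large $P$,
$$A_\ell(\varphi_0)\le\prod_{q\mid M_0}q^{-1/2}=M_0^{-1/(2k)}\le B^{-1/(16k)}.$$

The periods of the other factors have product at most $(2Q)^{2kt}\le Q^{4kt}\le B^{4kC_1}$. Using \eqref{small} again, we group these factors into blocks of period at most $B^{1/4}$, all but at most one of period greater than $B^{1/8}$. There are at most $\ell$ blocks, and we add constant functions to make exactly $\ell$. As $|I|\ge B$, Lemma \ref{vdc} applies and gives the result.
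\end{proof}

\begin{prop}\label{moment}
For each $(c,\gamma)$, the remaining ideals attached to $(c,\gamma)$ satisfy
$$\sum_\gp|\Sigma(\gp)|^t\ll B^{1-\kappa}.$$
\end{prop}

\begin{proof}
By Lemma \ref{split},
\begin{equation}\label{power}
\Sigma(\gp)^t=\E_{\bq\in\cQ^t}\beta_\bq\psi_\bq(a)\,
e\bigg(\frac{j_\gp}{\Delta}\sum_i\overline{q_i^k}+\tau_\gp\sum_iq_i^{-k}\bigg).
\end{equation}
Cut $[0,1]$ into at most $B^{C+1}+1$ intervals of length at most $B^{-C-1}$. Partition $\cQ^t$ into nonempty cells $\Omega$, according to the class of $\sum_i\overline{q_i^k}$ modulo $\Delta$ and the interval containing $\sum_iq_i^{-k}$. By \eqref{heights}, there are at most $B^{2C+2}$ cells. The partition does not depend on $\gp$.

For each $\gp$, the exponential in \eqref{power} varies by $O(1/B)$ on each cell. Hence
\begin{equation}\label{cells}
|\Sigma(\gp)|^t\le\sum_\Omega\mu_\Omega|\Psi_\Omega(a)|+O(B^{-1}),
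\end{equation}
where
$$\mu_\Omega=\frac{|\Omega|}{|\cQ|^t},\qquad\Psi_\Omega(a)=\E_{\bq\in\Omega}\beta_\bq\psi_\bq(a).$$
The sum in \eqref{cells} no longer involves $j_\gp$ or $\tau_\gp$. It is defined and nonnegative for every $a\in I$. Since $\sum_\Omega\mu_\Omega=1$, the Cauchy--Schwarz inequality gives
$$\Big(\E_{a\in I}\sum_\Omega\mu_\Omega|\Psi_\Omega(a)|\Big)^2
\le\sum_\Omega\mu_\Omega\E_{\bq,\bq'\in\Omega}\Big|\E_{a\in I}\psi_\bq(a)\overline{\psi_{\bq'}(a)}\Big|.$$
By Lemma \ref{pairs}, the good pairs contribute $O(B^{-2\kappa})$. By the same lemma, the other pairs form a proportion at most $B^{-2C-3}/\mu_\Omega$ of $\Omega\times\Omega$. They contribute at most $B^{2C+2}\cdot B^{-2C-3}=B^{-1}$ in total. Distinct ideals attached to $(c,\gamma)$ have distinct values of $a$, so summing \eqref{cells} proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{bilinear}}

Summing Proposition \ref{moment} over the $O(B^{d-1})$ pairs $(c,\gamma)$ gives $\sum_\gp|\Sigma(\gp)|^t\ll PB^{-\kappa}$. There are $O(P/\log P)$ ideals $\gp$. By H\"older's inequality and \eqref{tsize},
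$$\sum_\gp|\Sigma(\gp)|\ll\frac P{\log P}\big(B^{-\kappa}\log P\big)^{1/t}
\ll\frac P{\log P}B^{-\kappa/(2t)}\le\frac P{\log P}Q^{-\kappa/(2C_1)}.$$
We multiply by $Q\ge|\cQ|$ and take $\eta=\min\big(1/(16dk),\kappa/(2C_1)\big)$.\qed

\section{Proof of Theorem \ref{main}}\label{secmain}

Fix $k,r\ge2$. In this section $\eta\le1/(16k)$ is a positive number for which Theorem \ref{bilinear} holds in every degree from $2$ to $[L:\Q]$. For Corollary \ref{corroots}, we require it to hold in degree $\deg f$ instead.

\subsection{Preliminary lemmas}

Rational combinations of critical values are not covered by Theorem \ref{bilinear}. For them, orthogonality is enough.

\begin{lemma}\label{rational}
Let $P$ be large, $(\log P)^2\le Q\le P^\eta$, $1\le m\le P^\eta$ and $x\in\Z$. Let $\cQ$ be a set of primes in $(Q,2Q]$ not dividing $kmx$. Then
$$\sum_{P<p\le2P}\bigg|\sum_{q\in\cQ}e\bigg(\frac{x\overline{p^k}}{(qm)^k}\bigg)\bigg|\ll_k\frac P{\log P}\,Q^{3/4}.$$
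\end{lemma}

\begin{proof}
Put $\varphi_q(n)=e\big(x\overline{n^k}/(qm)^k\big)$ if $(n,qm)=1$, and $\varphi_q(n)=0$ otherwise. For $q\ne q'$, the function $\varphi_q\overline{\varphi_{q'}}$ has period $(qq'm)^k$. Its sum over a period has the factor
$$\sum_{n\in(\Z/q^k\Z)^\times}e\big(x'\overline{n^k}/q^k\big),\qquad q\nmid x'.$$
This factor vanishes, as one sees by writing $n=n_0+q^{k-1}w$ and summing over $w$. Therefore
$$\sum_{P<n\le2P}\Big|\sum_{q\in\cQ}\varphi_q(n)\Big|^2\ll PQ+Q^2(4Q^2m)^k\ll_k PQ.$$
By the Cauchy--Schwarz inequality, the sum in the lemma is $\ll_k(P/\log P)(Q\log P)^{1/2}$. Finally, $\log P\le Q^{1/2}$.
\end{proof}

Fix $\rho\in(1,2]$. A \emph{box} is the set of products $p_1\cdots p_r$ with $P_i<p_i\le\rho P_i$, where $P_1>\dots>P_r$ are powers of $\rho$. It is \emph{admissible} if
$$P_r\ge(\log P_1)^2\qquad\text{and}\qquad 2^rP_2\cdots P_r\le P_1^\eta.$$
Distinct boxes are disjoint.

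\begin{lemma}\label{cover}
As $X\to\infty$, all but a proportion $O_r(\rho-1)+o(1)$ of $\cE_r(X)$ is covered by admissible boxes which are contained in $\cE_r(X)$ and have $P_1\ge\frac12X^{1/(2r)}$.
\end{lemma}

\begin{proof}
By Landau's theorem,
\begin{equation}\label{landau}
|\cE_r(X)|\sim\frac{X(\log\log X)^{r-1}}{(r-1)!\,\log X}.
\end{equation}
Write $n=p_1n'$, where $p_1$ is the largest prime factor of $n$. We may suppose that $n>X^{1/2}$, so that $p_1>X^{1/(2r)}$. Each $n'$ then arises from $O_r(X/(n'\log X))$ integers $n$.

Consider the $n'$ which have a prime factor below $(\log X)^3$, or a prime factor above $X^{\eta/(4r^2)}$, or two prime factors within a factor $2$ of each other. By Mertens' estimate, the sum of their reciprocals is $o((\log\log X)^{r-1})$. The corresponding $n$ are thus negligible. For large $X$, all the other $n$ lie in admissible boxes with $P_1\ge\frac12X^{1/(2r)}$.

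If the box of $n$ is not contained in $\cE_r(X)$, then $n>\rho^{-r}X$. By \eqref{landau}, this concerns a proportion $O_r(\rho-1)+o(1)$ of $\cE_r(X)$.
\end{proof}

\subsection{The limit law in a box}

\begin{prop}\label{box}
Let $k$ be even. Along any sequence of admissible boxes with $P_1\to\infty$, the distribution of $S(F;n^k)$ for $n$ in the box tends to that of $Y_{F,k,r}$.
\end{prop}

\begin{proof}
Choose a representative of each conjugacy class of $G$. For each large prime $p$, fix a prime $\gP$ of $L$ above $p$ whose Frobenius element is one of these representatives, and call this element the \emph{type} of $p$. All the $P_i$ tend to infinity. By Chebotarev's theorem, the types of $p_1,\dots,p_r$ are asymptotically distributed like the classes of $r$ independent uniform elements of $G$.

The law of \eqref{law}, given $\boldsymbol\sigma$, depends only on the classes of the $\sigma_i$. Indeed, conjugating $\sigma_i$ by $g$ transports $\cZ^{\sigma_i}$ and $\Lambda_{\sigma_i}$ by $g$. This fixes the rational numbers, and it does not change the action of $\sigma_i$ on roots of unity. We may therefore restrict to the $n=p_1\cdots p_r$ whose factors have given types $\sigma_1,\dots,\sigma_r$. There are $\asymp P_i/\log P_i$ choices for $p_i$.

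For such an $n$, define $\chi_{n,i}\in\widehat\Lambda_{\sigma_i}$ by
$$\chi_{n,i}(\lambda)=e\bigg(\frac{\lambda_{\gP_i}\overline{(n/p_i)^k}}{p_i^k}\bigg).$$
By the Chinese remainder theorem and Lemma \ref{stat},
$$S(F;n^k)=\prod_{i=1}^r\ \sum_{z\in\cZ^{\sigma_i}}\chi_{n,i}\big(F(z)\big).$$
It is thus enough to show that the law of $(\chi_{n,1},\dots,\chi_{n,r})$ tends to the Haar measure of $H_{\boldsymbol\sigma}$. We compare Fourier coefficients. Fix $\lambda_i\in\Lambda_{\sigma_i}$ and put
$$\Xi_n(\lambda_1,\dots,\lambda_r)=\prod_i\chi_{n,i}(\lambda_i)=e(y/n^k),$$
where $y\equiv(\lambda_i)_{\gP_i}\pmod{p_i^k}$ for all $i$. This definition makes sense for any fixed $\lambda_i\in L^{\sigma_i}$ once the primes are large, and $\Xi_n$ turns sums into products. We have to prove that
\begin{equation}\label{weyl}
\E_n\Xi_n(\lambda_1,\dots,\lambda_r)\longrightarrow
\begin{cases}(\sigma_1\cdots\sigma_r)^{-k}\big(e(-\lambda_1)\big)&\text{if }\lambda_1=\dots=\lambda_r\in\Q,\\
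0&\text{otherwise.}\end{cases}
\end{equation}

\emph{Case 1: $\lambda_1$ is irrational.} Put $\theta=\lambda_1$, $p=p_1$ and $q=p_2$, and fix $m=p_3\cdots p_r$ (with $m=1$ if $r=2$). The prime $\gp=\gP_1\cap\Q(\theta)$ has degree one, because $\sigma_1$ fixes $\theta$. By the Chinese remainder theorem, there is a single integer $x$ with $x\equiv(\lambda_2)_{\gP_2}\pmod{q^k}$ for every allowed $q$, and $x\equiv(\lambda_i)_{\gP_i}\pmod{p_i^k}$ for $i\ge3$. Then
$$\Xi_n=e\bigg(\frac{\theta_\gp\overline{(qm)^k}}{p^k}+\frac{x\overline{p^k}}{(qm)^k}\bigg).$$
Apply Theorem \ref{bilinear} with $P=P_1$ and $Q=P_2$, taking for $\beta_q$ the indicator function of the allowed $q$. The average of $\Xi_n$ over $p_1$ and $p_2$ is $O(P_2^{-\eta}\log P_2)$, uniformly in $m$. This proves \eqref{weyl} in this case.

\emph{Case 2: all the $\lambda_i$ are equal to one rational number $u/v$, in lowest terms.} Here
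$$\Xi_n=e\Big(\frac{u\overline v}{n^k}\Big)=e\Big(-\frac{u\overline{n^k}}{v}\Big)\,e\Big(\frac u{vn^k}\Big).$$
The last factor tends to $1$. The root of unity $e(-u/v)$ lies in $L$, and $\sigma_i$ raises it to the power $p_i$. So the first factor equals $(\sigma_1\cdots\sigma_r)^{-k}(e(-u/v))$, as required.

\emph{Case 3: $\lambda_1$ is rational and $\lambda_j\ne\lambda_1$ for some $j$.} We have
$$\Xi_n(\lambda_1,\dots,\lambda_r)=\Xi_n(\lambda_1,\dots,\lambda_1)\,\Xi_n(0,\lambda_2-\lambda_1,\dots,\lambda_r-\lambda_1).$$
By the computation in Case 2, the first factor tends uniformly to a constant. Put $p=p_1$ and $q=p_j$, and fix the product $m$ of the other primes. As in Case 1, the second factor is $e\big(x\overline{p^k}/(qm)^k\big)$ for a single integer $x$. Since $\lambda_j-\lambda_1$ is a fixed nonzero element of $L$, no allowed $q$ divides $x$ once $P_1$ is large. By Lemma \ref{rational}, the average over $p$ and $q$ is $O(P_j^{-1/4}\log P_j)$, uniformly in $m$. This completes the proof of \eqref{weyl}.
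\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g:\C\to\C$ be bounded and continuous. Proposition \ref{box} holds along every sequence of admissible boxes with $P_1\to\infty$, so it holds uniformly for the boxes of Lemma \ref{cover}. Hence
$$\E_{n\in\cE_r(X)}g\big(S(F;n^k)\big)=\E g(Y_{F,k,r})+O_{g,r}(\rho-1)+o(1).$$
Let $X\to\infty$ and then $\rho\to1$.
\end{proof}

\subsection{Hyper-Kloosterman sums and roots of congruences}

\begin{proof}[Proof of Corollary \ref{corKl}]
The critical points of the phase are the points $(\nu,\dots,\nu)$ with $\nu^d=b$. At such a point the Hessian determinant is $d\nu^{1-d}\ne0$ and the critical value is $d\nu$.

The group $G$ acts transitively on the roots $\nu$, and their sum is zero. So every element of $\Lambda$ has trace zero, and $\Lambda\cap\Q=\{0\}$. Condition \eqref{coset} is then empty, and the factors in \eqref{law} are independent copies of
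$$Y=\sum_{\sigma\nu=\nu}\chi(d\nu),$$
with $\sigma$ uniform in $G$ and $\chi$ uniform in $\widehat\Lambda_\sigma$. The critical values are nonzero and distinct. Hence $\E Y=0$, and $\E|Y|^2$ is the mean number of fixed roots, which is $1$ by transitivity.

If $d$ is even, the substitution $\mathbf x\mapsto-\mathbf x$ shows that the sums are real. Their limit law has mean $0$ and variance $1$, so it gives positive mass to both open half-lines. This proves (1).

If $d$ is an odd prime, $G$ acts on the roots through the full affine group of $\F_d$. Among its $d(d-1)$ elements, $d-1$ fix no root, $d(d-2)$ fix one root, and the identity fixes all of them. Every additive relation among the $d$ roots is a multiple of $\sum\nu=0$, since the $d$th cyclotomic polynomial is irreducible. This proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corroots}]
Let $\vartheta$ be a root of $f$ and let $h$ be a nonzero integer. For large $p$, the roots of $f$ modulo $p^k$ are the residues $\vartheta_\gp$, where $\gp$ runs through the primes of $\Q(\vartheta)$ of degree one above $p$. In particular, the number of roots modulo $n^k$ is bounded for $n\in\cE_r(X)$. By the prime ideal theorem, its mean over an admissible box tends to $1$ as $P_1\to\infty$. By Lemma \ref{cover} and Weyl's criterion, it suffices to show that $\sum_\nu e(h\nu/n^k)$ has mean $o(1)$ over such a box.

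Fix $m=p_3\cdots p_r$ and a root $\nu_0$ modulo $m^k$. For each prime $q\in(P_2,\rho P_2]$, list the roots modulo $q^k$ in some order, and fix $i\le\deg f$. Put $\beta_q=1$ if $q$ lies in this interval and has an $i$th root $\nu_q$, and $\beta_q=0$ otherwise. Choose $x$ with $x\equiv h\nu_0\pmod{m^k}$, and $x\equiv h\nu_q\pmod{q^k}$ whenever $\beta_q=1$. Theorem \ref{bilinear} with $\theta=h\vartheta$ bounds the corresponding part of the Weyl sum by $O(P_1P_2^{1-\eta}/\log P_1)$. Summing over $i$, $\nu_0$ and $m$, we find that the mean is $O(P_2^{-\eta}\log P_2)$, which tends to $0$.
\end{proof}

\end{document}
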